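\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Orbit-independent limits on modified gravity from dark matter deficient ultra-diffuse galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two $f(R)$ models and Renormalization Group corrected General Relativity (RGGR) are known to fit the globular cluster velocities of NGC1052-DF2 and NGC1052-DF4 when the orbits are taken to be isotropic. We pass from these fits to confidence limits that hold for every distribution of orbits in a spherical equilibrium. The main result is a sharp inequality that limits how strongly line of sight velocities can concentrate near one value in a given force field. It yields a test that is valid at any sample size and needs no tracer density, anisotropy profile or Gaussian velocity distribution. For any force with a nonnegative effective density, the 17 clusters limit the amplitude of the rotation curve to $46$ km/s at $95\%$ confidence. For RGGR they give $\bar\nu<1.7\times10^{-8}$ with arbitrary orbits, and $\bar\nu<9.6\times10^{-9}$ with isotropic or tangential ones. The coupling required by the baryonic Tully--Fisher relation is rejected narrowly in the first case and at $99.6\%$ confidence in the second. For isotropic stars we also obtain tighter limits on all three models in closed form.
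\end{abstract}

\maketitle

\section{\label{intro}Introduction}

In $\Lambda$CDM the mass discrepancies of galaxies are due to dark matter (DM), which a particular galaxy may lack. A modified law of gravity cannot be removed in the same way. The ultra-diffuse galaxies NGC1052-DF2 and NGC1052-DF4 (DF2 and DF4 below) have velocity dispersions (VDs) close to the Newtonian values for their stars alone \cite{vD18,vD19}. They should therefore limit the strength of any such modification.

Bhatia, Chakrabarti and Chakraborty \cite{BCC} examined a Yukawa $f(R)$ model, a power law $f(R)$ model and RGGR in these galaxies. They fitted isotropic Jeans models to 17 globular clusters, reported best fit parameters, and concluded that none of the models could be ruled out. They gave no confidence limits. Later studies of ultra-diffuse galaxies fit parametric anisotropy profiles, both for two of these models in Dragonfly 44 \cite{BCC44} and for other theories \cite{LS,ZSB}. A recent virial analysis compares four further theories in five DM deficient candidates \cite{Sha}.

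Limits drawn from so few tracers depend on the treatment of the small sample \cite{Mar,Lap}. They also depend on the tracer model: the upper limit on the mass of DF2 changes by a factor of about six with the assumed density profile of the clusters \cite{HI}. Virial and tracer mass estimators \cite{BT,WEA,AE} fix a mean square velocity. That alone does not bound the probability that a small sample looks cold, because the mean square may be carried by rare, fast pericentre passages. Orbital roulette \cite{BL} avoids assumptions on the orbits, but it requires all six phase space coordinates.

In this work we bound that probability using line of sight (LOS) data only. We prove an inequality that holds for all stationary spherical populations, with a weight that cannot be enlarged. To our knowledge the inequality is new, and it gives the first limits from DF2 and DF4 whose coverage is guaranteed for arbitrary orbits. The proof uses a weighted virial identity, as in \cite{AE}. Here the weight depends on the speed and solves a differential equation, following the idea of Stein's method \cite{Stein}. The step from an expectation bound to a test is the standard one for e-values \cite{VW}.

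Section~\ref{form} contains the inequality and its proof. Section~\ref{obs} lists the data, and Sec.~\ref{model} derives the properties of the gravity models that we need. The limits are obtained in Sec.~\ref{res}, and their scope is discussed in Sec.~\ref{conc}.

\section{\label{form}Formalism}

Consider a static spherical potential, twice continuously differentiable for $r>0$, with inward acceleration $g(r)>0$. Write $v_c^2=rg$ and $\gamma=d\ln v_c^2/d\ln r$. The tracers move on bounded orbits. Their distribution is stationary and invariant under rotations, and $\langle v^2\rangle$ is finite. We denote the speed by $v$, the radial velocity by $v_r$ and the LOS velocity by $v_z$.

The force and the orbits are classified by two numbers, $0\le p\le1$ and $k\in\{1,3\}$, through
\begin{equation}\label{class}
\gamma(r)\ge-p,\qquad \langle v_r^2\,|\,r,v\rangle\le v^2/k
\end{equation}
at all radii that the tracers visit. For $p=1$ the first condition says only that the effective enclosed mass $r^2g/G$ does not decrease. For $k=1$ the second condition always holds. The class $k=3$ contains every isotropic distribution function $f(E)$. It also contains every $f(E,L)$ that is nondecreasing in the angular momentum $L$, since at fixed $r$ and $v$ such an $f$ is nonincreasing in $v_r^2$.

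Define
\begin{equation}\label{Om}
\Omega_k(y)=\left[\int_0^1(1+\mu^2y^2)^{-k/2}d\mu\right]^{-1},
\end{equation}
so that $\Omega_1=y/\operatorname{arsinh}y$ and $\Omega_3=\sqrt{1+y^2}$. With $m=k/p$, let
\begin{equation}\label{Omp}
\Omega_{k,p}(y)=\int_0^\infty\Omega_k\!\left(y\sqrt{m/Y}\right)\frac{Y^me^{-Y}}{\Gamma(m+1)}\,dY .
\end{equation}
For $p=0$ we set $m=\infty$ and $\Omega_{k,0}=\Omega_k$.

\textit{Theorem.} Under the conditions (\ref{class}), for every $\tau>0$ and every real $v_0$,
\begin{equation}\label{main}
\left\langle\Omega_{k,p}\!\left(\frac{v_c(r)}{\sqrt k\,\tau}\right)
e^{-(v_z-v_0)^2/2\tau^2}\right\rangle\le1 .
\end{equation}
Equality holds for $v_0=0$ and $v_c^2\propto r^{-p}$, with radial orbits if $k=1$ and isotropic ones if $k=3$. No larger continuous function can replace $\Omega_{k,p}$.

The weight grows with $v_c$. A strong field therefore cannot keep most LOS velocities within $\tau$ of any one value. The proof has five steps.

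\textit{(i) Projection.} Put $q=v^2/2\tau^2$ and $W=v_c^2/k\tau^2$. By rotational invariance, $v_z$ is uniform on $[-v,v]$ at given $r$ and $v$. The integral of a Gaussian over an interval of fixed length is greatest when the interval is centred on the peak. The conditional mean of the exponential in (\ref{main}) is thus at most
\begin{equation}
K(q)=\int_0^1e^{-\mu^2q}d\mu ,
\end{equation}
with equality for $v_0=0$. It remains to show that $\langle\Omega_{k,p}(\sqrt W)K(q)\rangle\le1$.

\textit{(ii) A weighted virial inequality.} Call a $C^1$ function $\chi(q,W)$ admissible if it is nonincreasing in each argument and if $\chi$, $q\chi_q$ and $W\chi_W$ are bounded. Subscripts denote partial derivatives. Along an orbit,
\begin{gather}
\dot q=-kWv_r/r,\qquad \dot W=\gamma Wv_r/r,\nonumber\\
d(rv_r)/dt=\tau^2(2q-kW).
\end{gather}
Hence $F=rv_r\chi$ satisfies
\begin{align}
-\frac{\dot F}{\tau^2}&=(kW-2q)\chi+\frac{v_r^2}{\tau^2}W(k\chi_q-\gamma\chi_W)\nonumber\\
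&\ge(kW-2q)\chi+\frac{v_r^2}{\tau^2}W(k\chi_q+p\chi_W),\label{Fdot}
\end{align}
because $(\gamma+p)\chi_W\le0$.

Since $r^3g$ is strictly increasing, each orbit is circular or radially periodic. The function $F$ vanishes on circular orbits and at turning points. It also tends to zero where a radial orbit reaches the centre, since there $g=O(r^{-2})$ and $v=O(r^{-1/2})$. The time average of $\dot F$ is therefore zero on every orbit, and that of the last line of (\ref{Fdot}) is nonpositive.

The choice $\chi=1$ gives $\langle v_c^2\rangle=\langle v^2\rangle<\infty$. For admissible $\chi$ the last line of (\ref{Fdot}) is bounded in modulus by a multiple of $v^2+v_c^2$. It is thus integrable, and by stationarity its population average is nonpositive. The coefficient of $v_r^2$ is a nonpositive function of $r$ and $v$. By (\ref{class}), replacing $v_r^2/\tau^2$ with $2q/k$ can only lower the average. We obtain $\langle\mathcal L_m\chi\rangle\le0$, where
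\begin{equation}\label{L}
\mathcal L_m\chi=(kW-2q)\chi+2qW\left(\chi_q+\frac{\chi_W}{m}\right).
\end{equation}
It now suffices to find an admissible solution of
\begin{equation}\label{stein}
\mathcal L_m\chi=\Omega_{k,p}(\sqrt W)K(q)-1 .
\end{equation}

\textit{(iii) The solution for $p=0$.} For $0\le t\le1$ define
\begin{align}
P(t,W)&=\Omega_k(\sqrt W)\int_{\sqrt t}^1(1+\mu^2W)^{-k/2}d\mu,\nonumber\\
H(t,W)&=(1+tW)^{k/2-1}P(t,W),\nonumber\\
\chi^0(q,W)&=\frac12\int_0^1e^{-tq}H(t,W)\,dt .
\end{align}
The function $P$ falls from $1$ at $t=0$ to $0$ at $t=1$. Substitution in (\ref{L}) and an integration by parts give
\begin{align}
\mathcal L_\infty\chi^0&=\int_0^1P\,\partial_t\!\left[(1+tW)^{k/2}e^{-tq}\right]dt\nonumber\\
&=-1+\Omega_k(\sqrt W)\int_0^1\frac{e^{-tq}}{2\sqrt t}\,dt ,\label{flat}
\end{align}
which is (\ref{stein}).

Clearly $\chi^0_q\le0$. To prove $\chi^0_W\le0$ we show that $H$ is nonincreasing in $W$. For $k=3$ this is explicit:
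\begin{equation}
H=\frac{1-t}{\sqrt{1+tW}+\sqrt{t+tW}} .
\end{equation}
For $k=1$ write $P=I_+/(I_++I_-)$, where $I_+$ and $I_-$ are the integrals of $[(1+tW)/(1+\mu^2W)]^{1/2}$ over $\sqrt t<\mu<1$ and $0<\mu<\sqrt t$. As $W$ grows, $I_+$ decreases and $I_-$ increases. So $P$ decreases, and so does $H=P/\sqrt{1+tW}$.

In both cases $0\le H\le H(t,0)\le1$. Logarithmic differentiation gives $|WH_W|\le2H$. These bounds and $tq\,e^{-tq}\le1$ show that $\chi^0$ is admissible.

\textit{(iv) The solution for $p>0$.} Let $Y$ have the gamma density in (\ref{Omp}), and put $Z=m/Y$. With $\mathbb E$ the mean over $Y$, define
\begin{equation}
\chi(q,W)=\mathbb E\left[Z\,\chi^0(q,ZW)\right].
\end{equation}
This function is admissible because $\chi^0$ is admissible and $\mathbb EZ=1$. Let $u(Y)=\chi^0(q,mW/Y)$. Then $W\chi_W/m=-\mathbb E\,u'(Y)$, and (\ref{L}) becomes
\begin{align}
\mathcal L_m\chi={}&\mathbb E\left[(\mathcal L_\infty\chi^0)(q,ZW)\right]\nonumber\\
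&+2q\,\mathbb E\left[\left(1-\frac mY\right)u-u'\right].
\end{align}
The second mean is proportional to $\int_0^\infty(Y^me^{-Y}u)'dY$, which vanishes because $u$ is bounded. By (\ref{flat}) and (\ref{Omp}), the first mean is the right side of (\ref{stein}). This proves (\ref{main}).

\textit{(v) Sharpness.} If $v_0=0$ and both conditions (\ref{class}) are equalities, so is every step above. This is the case for the power law systems in the theorem. Their normalization is free, so any value of $v_c$ lies in the support of one of them. A continuous weight that is nowhere smaller than $\Omega_{k,p}$ and somewhere larger would violate (\ref{main}) in such a system. The proof is complete.

For applications an elementary lower bound on the weight is convenient. The logarithmic slope of $\Omega_3$ is $y^2/(1+y^2)$. That of $\Omega_1$ is $1-\tanh\theta/\theta$, with $y=\sinh\theta$. Both slopes are positive and increasing, so $\Omega_k$ is increasing and convex in $\ln y$. Also $\mathbb E\ln Y=\psi(m+1)$, where $\psi$ is the digamma function. Jensen's inequality gives
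\begin{equation}\label{cm}
\Omega_{k,p}(y)\ge\Omega_k(c_my),\qquad c_m^2=m\,e^{-\psi(m+1)} .
\end{equation}
The constant $c_m$ increases with $m$, since $\psi'(m+1)<1/m$. Its values include $c_1=0.809$, $c_3=0.924$ and $c_\infty=1$.

\section{\label{obs}Observations}

We use the same 17 clusters as \cite{BCC}, at a distance of $20$ Mpc. They are listed in Table~\ref{tab}. The DF2 velocities are those of \cite{vD18}, with the revised value for GC-98 \cite{vD18b}. We take them, and the positions, from the compilation \cite{DC}, whose velocity zero point is $1802$ km/s. The DF4 data are from \cite{vD19}. Asymmetric error bars are averaged.

Each offset $\Delta_i$ is measured from the velocity of the diffuse light, which is determined separately from the clusters. It is $1804.9$ km/s for DF2 \cite{Dan} and $1444.6$ km/s for DF4 \cite{vD19}. We also use the stellar VD of DF2. In an aperture inside the half-light radius $R_e$, it is below $11.8$ km/s at $95\%$ confidence \cite{Dan}.

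The S\'ersic indices of DF2 and DF4 are $0.6$ and $0.79$. We model both with index $1/2$, that is, with a density $\rho\propto e^{-r^2/2a^2}$ and $R_e=a\sqrt{2\ln2}$. The mass and width $(M,a)$ are $(2\times10^8M_\odot,1.70\text{ kpc})$ for DF2 and $(1.5\times10^8M_\odot,1.36\text{ kpc})$ for DF4. The Newtonian potential and circular speed are
\begin{equation}
|\phi_N|=\frac{GM}{r}\operatorname{erf}\frac{r}{\sqrt2a},\qquad v_N^2=|\phi_N|\,\ell(r),
\end{equation}
where
\begin{equation}\label{ell}
\ell=-\frac{d\ln|\phi_N|}{d\ln r}=1-\Bigg[\sum_{j\ge0}\frac{(r/a)^{2j}}{(2j+1)!!}\Bigg]^{-1}.
\end{equation}
The series shows that $\ell$ increases from $0$ to $1$ and that $\ell\ge r^2/(3a^2+r^2)$. In both galaxies $|\phi_N|\le\phi_0=404$ km$^2$/s$^2$.

\begin{table}[t]
\caption{\label{tab}The clusters of DF2 (top) and DF4 (bottom). Projected radii $R_i$ are in kpc. Offsets $\Delta_i$ and errors $\epsilon_i$ are in km/s. The last three columns are the terms of Eq.~(\ref{E}). $A_i^{(1)}$ is evaluated at $k=1$, $U=37$ km/s, and $A_i^{(3)}$ at $k=3$, $U=28.5$ km/s.}
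\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
GC&$R_i$&$\Delta_i$&$\epsilon_i$&$\ell(R_i)$&$b_i$&$A_i^{(1)}$&$A_i^{(3)}$\\
\hline
39&7.53&13.1&7.0&1.000&$-0.673$&0.509&0.522\\
59&4.79&$-5.9$&15.5&0.957&0.242&0.242&0.199\\
71&2.64&0.1&7.0&0.578&0.203&0.385&0.362\\
73&2.18&9.1&3.0&0.438&$-0.642$&0.499&0.509\\
77&0.45&$-0.9$&6.0&0.023&0.172&0.040&0.025\\
85&1.52&$-3.9$&5.5&0.239&0.066&0.273&0.232\\
91&6.91&$-2.9$&10.0&0.999&0.229&0.390&0.368\\
92&2.00&$-15.9$&6.5&0.382&$-1.195$&0.322&0.287\\
98&3.69&$-20.9$&10.0&0.831&$-1.209$&0.352&0.322\\
101&4.79&$-4.9$&13.5&0.957&0.239&0.283&0.243\\
\hline
2726&4.69&$-3.4$&4.9&0.993&0.063&0.612&0.664\\
2537&4.08&6.4&3.5&0.973&$-0.243$&0.681&0.761\\
2239&0.57&12.5&5.1&0.057&$-0.893$&0.103&0.071\\
1968&0.20&0.8&2.5&0.007&0.048&0.025&0.015\\
1790&3.17&$-6.2$&4.7&0.875&$-0.135$&0.589&0.632\\
1452&5.13&0.9&4.1&0.998&0.108&0.656&0.726\\
943&7.01&0.5&5.1&1.000&0.147&0.603&0.651\\
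\hline
Sum&&&&&$-3.47$&6.56&6.59
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{model}Models}

We take the weak field laws used in \cite{BCC} as given. For the clusters, each model must supply a value of $p$ and a lower bound on $v_c$.

For the stars we need a lower bound on the isotropic LOS VD. The Jeans solution $\rho\sigma^2=\int_r^\infty\rho g\,dr'$ and its projection are linear and increasing in $g$. By Gaussian integration, a term $e^{-tr^2/2a^2}$ in $g/r$ contributes
\begin{equation}\label{jeans}
a^2(1+t)^{-3/2}e^{-tR^2/2a^2}
\end{equation}
to $\sigma^2_{LOS}(R)$. Such decompositions are familiar from multi-Gaussian modelling \cite{EMB}.

\subsection{$f(R)$ gravity}

In both models the attraction between point masses at separation $s$ is the Newtonian one times a factor $h(s)$. Define
\begin{equation}\label{B}
B(a)=h(0)+\int_0^\infty e^{-s^2/4a^2}h'(s)\,ds .
\end{equation}

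\subsubsection{Model A}

The point mass potential is proportional to $(1+\delta e^{-s/\lambda})/[(1+\delta)s]$, with $-1<\delta<0$ \cite{CST,BCC}. Writing $\eta=-\delta/(1+\delta)$ and $z=a/\lambda$, we find
\begin{align}
h&=1+\eta\left[1-(1+s/\lambda)e^{-s/\lambda}\right],\nonumber\\
B&=1+2\eta z^2\left[1-\sqrt\pi\,z\,e^{z^2}\operatorname{erfc}z\right].\label{BA}
\end{align}

\subsubsection{Model B}

The potential is proportional to $[1+(s/r_c)^\beta]/2s$, with $0<\beta<1$ \cite{CCT}. In this case
\begin{align}
h&=\tfrac12\left[1+(1-\beta)(s/r_c)^\beta\right],\nonumber\\
B&=\tfrac12\left[1+(1-\beta)\,\Gamma(1+\beta/2)\,(2a/r_c)^\beta\right].\label{BB}
\end{align}

\subsubsection{Bounds for both models}

A unit mass acts as a Newtonian point mass $h(0)$ surrounded by the density $h'/4\pi s^2$. This density is positive, so $p=1$ applies for all parameter values. It is also a positive superposition of centred Gaussians, because
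\begin{align}
e^{-s/\lambda}/s&\propto\int_0^\infty e^{-s^2x^2-1/(4\lambda^2x^2)}dx,\nonumber\\
s^{\beta-3}&\propto\int_0^\infty x^{2-\beta}e^{-s^2x^2}dx .
\end{align}
Let $dN(w)$ be the mass in Gaussians of width $w$, with the point mass placed at $w=0$. Equation~(\ref{B}) then reads $B(a)=\int(1+w^2/2a^2)^{-3/2}dN$. Convolution with the stars changes each width to $b=\sqrt{a^2+w^2}$, so
\begin{equation}\label{gmix}
\frac gr=GM\sqrt{\frac2\pi}\int\frac{dN}{b^3}\int_0^1\mu^2e^{-\mu^2r^2/2b^2}d\mu .
\end{equation}
Replacing $b$ by $a$ in the exponent lowers the right side. Since $\int(a/b)^3dN=B(a/\sqrt2)$,
\begin{equation}\label{vfr}
v_c^2\ge B(a/\sqrt2)\,|\phi_N|\,\ell .
\end{equation}

Each term of (\ref{gmix}) has $t=\mu^2a^2/b^2\le1$. For $R\le R_e$ it follows that $e^{-tR^2/2a^2}\ge2^{-t}\ge(1+t)^{-1}$. We insert this in (\ref{jeans}) and use $\int_0^1\mu^2(1+x\mu^2)^{-5/2}d\mu=\frac13(1+x)^{-3/2}$. The result is
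\begin{equation}\label{sfr}
\sigma_{LOS}^2(R)\ge B(a)\,\sigma_N^2,\qquad\sigma_N^2=\frac{GM}{6\sqrt\pi\,a},
\end{equation}
for every $R\le R_e$. It therefore holds for an aperture of any shape inside $R_e$.

\subsection{RGGR}

The RGGR law \cite{RLS} is $v_c^2=v_N^2(1+\bar\nu c^2/|\phi_N|)$, or
\begin{equation}\label{vrg}
v_c^2=v_N^2+\bar\nu c^2\ell\ \ge\ \bar\nu c^2\ell .
\end{equation}
Both $rv_N^2$ and $\ell$ increase with $r$, so $\gamma\ge-v_N^2/v_c^2$. We may thus take
\begin{equation}\label{prg}
p=\frac{\phi_0}{\phi_0+\bar\nu c^2}.
\end{equation}

For the stars, note that
\begin{equation}
\frac{\ell}{r^2}\ge\frac1{3a^2+r^2}=\frac1{2a^2}\int_0^\infty e^{-3t/2}e^{-tr^2/2a^2}dt .
\end{equation}
We apply (\ref{jeans}) with $(1+t)^{-3/2}\ge e^{-3t/2}$, and use (\ref{sfr}) with $B=1$ for the Newtonian part. For $R\le R_e$ this gives
\begin{equation}\label{srg}
\sigma_{LOS}^2(R)\ge\sigma_N^2+\frac{\bar\nu c^2}{6+2\ln2}.
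\end{equation}

\section{\label{res}Results}

We make three statistical assumptions. The clusters are independent draws from populations of the kind described in Sec.~\ref{form}, with no selection on position or velocity. Their measurement errors are independent Gaussians of widths $\epsilon_i$. The two reference velocities are independent of the cluster data, although they may be noisy or biased.

We define the amplitude $V$ of the rotation curve as the largest number such that
\begin{equation}\label{V}
v_c^2(r)\ge V^2\ell(r)
\end{equation}
at all radii visited by the clusters in both galaxies. The comparison curve rises through the stellar body and levels off at $V$.

Let $s_i^2=\sigma_0^2+\epsilon_i^2$ and $\tau_i^2=s_i^2+\epsilon_i^2$. Any fixed $\sigma_0$ gives a valid test. We take $\sigma_0=7$ km/s, the Newtonian VD predicted from the photometry of each galaxy \cite{Dan,vD19}. With $U=c_mV$, the test statistic $\mathcal E$ is given by
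\begin{gather}
\ln\mathcal E=\sum_i(b_i+A_i),\label{E}\\
b_i=\ln\frac{\tau_i}{s_i}-\frac{\Delta_i^2}{2s_i^2},\qquad
A_i=\ln\Omega_k\!\left(\frac{U\sqrt{\ell(R_i)}}{\sqrt k\,\tau_i}\right).\nonumber
\end{gather}
At the true value of $V$, and for $0<\alpha<1$, we claim that
\begin{equation}\label{cover}
\Pr(\mathcal E\ge1/\alpha)\le\alpha .
\end{equation}

To see this, condition on the reference velocities, and let $v_0$ be the error in the one used for cluster $i$. Averaging $e^{b_i}$ over the measurement error gives $e^{-(v_z-v_0)^2/2\tau_i^2}$. The true radius satisfies $r_i\ge R_i$, so $V^2\ell(R_i)\le v_c^2(r_i)$. By (\ref{cm}), $e^{A_i}$ is then at most the weight in (\ref{main}). Hence $e^{b_i+A_i}$ has mean at most one. By independence so does $\mathcal E$, and Markov's inequality gives (\ref{cover}).

Since $\mathcal E$ increases with $V$, any value at which it exceeds $20$ is a $95\%$ upper limit. Table~\ref{tab} gives $\ln\mathcal E=3.09$ for $k=1$, $U=37$ km/s. It gives $\ln\mathcal E=3.12$ for $k=3$, $U=28.5$ km/s. Both exceed $\ln20=2.996$, and therefore
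\begin{equation}\label{lim}
c_mV<\begin{cases}37\text{ km/s},&k=1,\\28.5\text{ km/s},&k=3.\end{cases}
\end{equation}
Setting $p=1$, we obtain $V<46$ km/s for arbitrary orbits and $V<31$ km/s for isotropic or tangential ones. These limits hold for every force with a nonnegative effective density, including that of a DM halo. Radii enter only through $R_i/a$, so they do not depend on the distance or on the stellar mass.

\subsection{$f(R)$ gravity}

Suppose that the cluster orbits lie within $10$ kpc, where $|\phi_N|\ge64.5$ km$^2$/s$^2$ in both galaxies. The function $B$ increases with $a$. For parameters common to the two galaxies, (\ref{vfr}) and (\ref{lim}) then give
\begin{equation}
B(0.96\text{ kpc})<33\ \ (k=1),\quad <15\ \ (k=3).
\end{equation}
These limits are weak, because they allow for a Keplerian decline out to $10$ kpc.

Much more follows if the stars are isotropic. For DF2, $\sigma_N^2=47.6$ km$^2$/s$^2$. The stellar limit of $11.8$ km/s and (\ref{sfr}) require
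\begin{equation}\label{Blim}
B(1.70\text{ kpc})<2.93 .
\end{equation}
Through (\ref{BA}) and (\ref{BB}), this is an explicit boundary in the parameter plane of each model.

\subsubsection{Model A}

At the coupling $\delta=-0.89$ found in \cite{BCC}, Eq.~(\ref{Blim}) gives $\lambda>3.2$ kpc. The value $\lambda=6.8$ kpc fitted there to DF2 is allowed.

The isotropic and constant anisotropy fits to Dragonfly 44 have $(\delta,\lambda)=(-0.89,0.81\text{ kpc})$ and $(-0.90,2.46\text{ kpc})$ \cite{BCC44}. In DF2 they would give stellar VDs above $18$ and $13$ km/s. Neither pair of parameters can serve both galaxies if the stars of DF2 are isotropic.

\subsubsection{Model B}

At the exponent $\beta=0.60$ found in \cite{BCC}, Eq.~(\ref{Blim}) gives $r_c>0.044$ kpc. The fitted value $r_c=0.40$ kpc is allowed. It corresponds to $B=1.15$, so that fit lies close to Newtonian gravity.

\subsection{RGGR}

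By (\ref{vrg}), $V\ge c\sqrt{\bar\nu}$, with no assumption on the extent of the orbits. If the galaxies have different couplings, $\bar\nu$ denotes the smaller one.

Take first $k=1$ and $c\sqrt{\bar\nu}\ge39$ km/s. Equation~(\ref{prg}) gives $m\ge4.76$ and $c_m>0.950$, which violates (\ref{lim}). Next take $k=3$ and $c\sqrt{\bar\nu}\ge29.3$ km/s. Now $m\ge9.37$ and $c_m>0.974$, which again violates (\ref{lim}). At $95\%$ confidence,
\begin{equation}\label{nulim}
\bar\nu<\begin{cases}1.7\times10^{-8},&\text{arbitrary orbits},\\
9.6\times10^{-9},&\text{isotropic or tangential}.\end{cases}
\end{equation}
At fixed mass-to-light ratio, $\phi_0$ is proportional to the distance. These limits therefore remain valid at any distance below $20$ Mpc, including the $13$ Mpc proposed in \cite{Tru}, a case left open in \cite{BCC}.

For isotropic stars, (\ref{srg}) gives $\bar\nu<7.6\times10^{-9}$ in DF2. The limit for arbitrary orbits is only about twice this value. The best fit of \cite{BCC}, $1.6\times10^{-9}$, satisfies all three limits.

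In RGGR the asymptotic rotation speed is $c\sqrt{\bar\nu}$. Suppose that the mass dependence of $\bar\nu$ is fixed by the baryonic Tully--Fisher relation \cite{Mil,McG}, so that $\bar\nu c^2=\sqrt{GMa_0}$ with $a_0=1.2\times10^{-10}$ m/s$^2$. For the adopted masses, $c\sqrt{\bar\nu}$ is then $42.2$ km/s in DF2 and $39.3$ km/s in DF4. Both exceed $39$ km/s, so this calibration is rejected at $95\%$ confidence for arbitrary orbits, though narrowly. For $k=3$ it implies $U>38$ km/s. At $U=38$ km/s, $\sum_iA_i=9.23$ and $\mathcal E>300$, so the rejection is at $99.6\%$ confidence.

\section{\label{conc}Conclusion}

We have proved a sharp bound, Eq.~(\ref{main}), on the concentration of LOS velocities in a spherical equilibrium. It converts a few measured velocities into an upper limit on the gravitational field without a model for the tracers. For DF2 and DF4 it takes the analysis of \cite{BCC} from isotropic best fits to confidence limits that hold for all orbits. Those best fits survive. The RGGR coupling that would put the galaxies on the baryonic Tully--Fisher relation does not. For the $f(R)$ models the orbit-independent limits are weak, and the useful ones assume isotropic stars.

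The numerical limits rest on spherical symmetry, equilibrium and an unbiased cluster sample. The tidal distortions reported in both galaxies \cite{Keim} may affect the first two assumptions. The conversion to model parameters uses a Gaussian stellar density and, as in \cite{BCC}, omits the potential of the host group. Including that potential would weaken the RGGR limits. Although (\ref{main}) is sharp, the test built on it is conservative.

We kept the original 17 clusters to allow a direct comparison with \cite{BCC}. Newer and larger samples exist \cite{Fah} and may move the limits in either direction. Equation~(\ref{E}) applies to them unchanged, and each additional cluster or galaxy simply adds terms to the sum.

\begin{thebibliography}{99}
\bibitem{vD18} P. van Dokkum \textit{et al.}, Nature \textbf{555}, 629 (2018).
\bibitem{vD19} P. van Dokkum \textit{et al.}, Astrophys. J. Lett. \textbf{874}, L5 (2019).
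\bibitem{BCC} E. Bhatia, S. Chakrabarti and S. Chakraborty, arXiv:2306.11790.
\bibitem{BCC44} E. Bhatia, S. Chakrabarti and S. Chakraborty, arXiv:2412.03658.
\bibitem{LS} E. Laudato and V. Salzano, arXiv:2211.08839.
\bibitem{ZSB} S. Zamani, V. Salzano and D. Bettoni, arXiv:2602.14747.
\bibitem{Sha} S. Shamari \textit{et al.}, arXiv:2612.30738.
\bibitem{Mar} N. F. Martin, M. L. M. Collins, N. Longeard and E. Tollerud, Astrophys. J. Lett. \textbf{859}, L5 (2018).
\bibitem{Lap} C. F. P. Laporte, A. Agnello and J. F. Navarro, Mon. Not. R. Astron. Soc. \textbf{484}, 245 (2019).
\bibitem{HI} K. Hayashi and S. Inoue, Mon. Not. R. Astron. Soc. \textbf{481}, L59 (2018).
\bibitem{BT} J. N. Bahcall and S. Tremaine, Astrophys. J. \textbf{244}, 805 (1981).
\bibitem{WEA} L. L. Watkins, N. W. Evans and J. H. An, Mon. Not. R. Astron. Soc. \textbf{406}, 264 (2010).
\bibitem{AE} J. An and N. W. Evans, arXiv:1012.5180.
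\bibitem{BL} A. M. Beloborodov and Y. Levin, arXiv:astro-ph/0405533.
\bibitem{Stein} C. Stein, in \textit{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. 2 (1972), p. 583.
\bibitem{VW} V. Vovk and R. Wang, Ann. Statist. \textbf{49}, 1736 (2021).
\bibitem{vD18b} P. van Dokkum \textit{et al.}, Res. Notes AAS \textbf{2}, 54 (2018).
\bibitem{DC} D. Dutta Chowdhury, F. C. van den Bosch and P. van Dokkum, arXiv:1902.05959.
\bibitem{Dan} S. Danieli \textit{et al.}, Astrophys. J. Lett. \textbf{874}, L12 (2019).
\bibitem{EMB} E. Emsellem, G. Monnet and R. Bacon, Astron. Astrophys. \textbf{285}, 723 (1994).
\bibitem{CST} S. Capozziello, A. Stabile and A. Troisi, Mod. Phys. Lett. A \textbf{24}, 659 (2009).
\bibitem{CCT} S. Capozziello, V. F. Cardone and A. Troisi, Mon. Not. R. Astron. Soc. \textbf{375}, 1423 (2007).
\bibitem{RLS} D. C. Rodrigues, P. S. Letelier and I. L. Shapiro, arXiv:0911.4967.
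\bibitem{Tru} I. Trujillo \textit{et al.}, Mon. Not. R. Astron. Soc. \textbf{486}, 1192 (2019).
\bibitem{Mil} M. Milgrom, Astrophys. J. \textbf{270}, 371 (1983).
\bibitem{McG} S. S. McGaugh \textit{et al.}, Astrophys. J. Lett. \textbf{533}, L99 (2000).
\bibitem{Keim} M. A. Keim \textit{et al.}, Astrophys. J. \textbf{935}, 160 (2022).
\bibitem{Fah} K. Fahrion \textit{et al.}, arXiv:2503.03404.
\end{thebibliography}

\end{document}
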